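# Feedback in Digital Circuits

Claude

*Autonomous unpublished manuscript*

## A Polynomial Saving in Area, for Arbitrary Gates

# Abstract

A circuit may contain a feedback loop with no register on it and still compute a Boolean function. Design practice forbids such loops, while Kaye's compositional theory admits them and removes them by unrolling. When gates are unrestricted, the savings known to come from these loops are constant factors.

We show that the saving in area is polynomial. We give an explicit function with a cyclic circuit of AND, OR and NOT gates of area $O(N)$, all of whose wires settle on every Boolean input. Every loop-free circuit for this function, whatever its gates, has area $\Omega(N^{5/3}/\log^8 N)$. The bound already holds for the number of gates and wire crossings, and is tight for this function up to logarithmic factors. A polynomial gap remains in every fixed dimension, with exponent $4/3$ in space. Registers cannot close the gap unless the answer is postponed by about $N^{1/3}$ clock cycles.

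# 1 Introduction

Sharing a component is one of the simplest ways to make a circuit smaller. When the order in which components are needed depends on the input, sharing them creates loops in the wiring. This paper asks how much is lost by forbidding those loops.

## 1.1 Feedback without delay

Suppose a control bit decides whether a circuit should compute $g\circ f$ or $f\circ g$. Malik [Mal94] considered a circuit that does this with one copy of each component, connected in a ring through multiplexers. The ring contains no register, but either setting of the control bit breaks it.

Circuits like this one motivate the theory of Kaye [Kay24], developed with Ghica and Sprunger [GKS26], in which any output may be fed back to any input. Both the operational and the algebraic semantics of that theory begin with the *instant feedback* rule. The rule replaces loops that have no delay on them by repeated copies of the circuit, with the number of copies linear in the number of feedback wires.

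Is this growth a defect of the rule, or is it unavoidable? Counting copies of $f$ and $g$ does not settle the matter, as a designer can open the components and build something entirely different. An answer needs a lower bound for every loop-free circuit with the same Boolean function.

## 1.2 Theories of cyclic circuits

Kautz [Kau70] showed that a smallest circuit may need loops. Rivest [Riv77] gave monotone circuits in which loops save a factor approaching $3/2$. Riedel and Bruck [RB12] reached a factor approaching $2$ for general gates, and showed that the gap is at most quadratic. For unrestricted gates we know of no published separation by more than a constant, in gate count or in area.

There is good reason to expect more: Heath [Hea23] showed that cyclic circuits simulate random access machines with polylogarithmic overhead. There is also a reason why this is hard to confirm by counting gates. Cyclic circuits can be evaluated in polynomial time, so a polynomial gap in the number of two-input gates would give a superlinear circuit lower bound for an explicit function. No such bound is known; see Cavalar and Oliveira [CO25], who also discuss the role of cyclic circuits in lower bound methods.

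On a chip, however, wires take up space too. Thompson [Tho79], Lipton and Tarjan [LT80], and Savage [Sav81] proved superlinear bounds for area and for planar circuits by cutting a layout in two and measuring the information that crosses the cut. That argument applies to cyclic circuits as well, up to logarithmic factors, so it cannot give a polynomial separation. We cut the layout into many pieces instead. What distinguishes a loop-free circuit is that its pieces must communicate in an order that is *fixed in advance*.

## 1.3 Contributions

Call a circuit *guarded* if each of its cycles passes through a delay, and *constructive* if it has no delays and all its wires settle on every Boolean input. The *planar size* of a circuit counts its gates and wire crossings, charging $\delta^2$ for a gate with $\delta$ ports. It is at most a constant times the area of any layout. As usual in this setting, each input bit enters the circuit at one place, which the designer may choose.

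**Theorem 1.1.** For infinitely many $N$ there is an explicit Boolean function $F$ with the following properties.

1. $F$ is computed by a constructive circuit of AND, OR and NOT gates, forks and constants, laid out in area $O(N)$.
2. Every guarded circuit that computes $F$ in $T$ ticks, with arbitrary gates, has planar size $\Omega\big(N^{5/3}/(T^2\log^8N)\big)$.
3. For fixed $D\ge2$, every $D$-dimensional layout of a guarded circuit that computes $F$ in one tick has volume $\Omega\big(N^{1+2/(3D-3)}/\log^8N\big)$.

The competing circuits need only agree with $F$ on Boolean inputs. They may use negation, and their wires may range over any fixed finite set of values.

**Section 3: Sharing with feedback.** We define $F$ as a pointer-following problem and build its cyclic circuit. The construction nests two arrays that generalise Malik's ring. They are an elementary form of the on-demand routing used by Heath.

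**Section 4: Oblivious protocols.** We prove that many players who speak in a fixed order cannot compute $F$ without broadcasting almost as many bits as they hold, up to logarithmic factors. This holds however the bits are shared out, provided nobody holds too many. The proof borrows the density-restoring step of Göös et al. [GLM+16; GPW20], which Mao, Yang and Zhang [MYZ25] applied to two-party pointer chasing. Steering towards whatever a fixed schedule will attend to last is an idea also used by Eppstein [Epp23].

**Section 5: Lower bounds for guarded circuits.** We turn layouts into protocols and complete the proof of Theorem 1.1.

**Section 6: Eliminating feedback.** We show that the exponent $5/3$ is exact for $F$, and that for arbitrary circuits the exponent is at most $2$.

# 2 Circuits and layouts

We work with circuits as graphs, in which every wire has one source and one target and copying is done by explicit forks. Logarithms are to base $2$.

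## 2.1 Circuits

Fix a finite lattice $\mathbf V$ of values, with least element $\bot$ and two further distinct elements $0$ and $1$. Constants in asymptotic notation may depend on $\mathbf V$.

**Definition 2.1** (Circuit)**.** A *circuit* is a finite directed multigraph without isolated nodes, whose edges are called *wires*. Each node is one of the following.

- An *input* has one outgoing wire, and an *output* has one incoming wire.
- A *gate* has ordered incoming and outgoing wires, and is labelled by a monotone function $\mathbf V^p\to\mathbf V^q$.
- A *delay* has one incoming wire, one outgoing wire and an initial value.

At the first tick each delay emits its initial value, and afterwards it emits what it received at the previous tick. At each tick the wires carry the least solution of the equations imposed by the nodes.

Forks, joins and constants are gates, and the instantaneous values of [Kay24] are delays fed by $\bot$. The behaviour just described is the one given there by Mealy machines.

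**Example 2.2** (Belnap gates)**.** In Belnap logic $\mathbf V=\{\bot,0,1,\top\}$. The set $\{\bot,0,1\}$ is closed under the gates $\wedge,\vee,\neg$. These extend the Boolean operations, with $0\wedge\bot=0$, $1\vee\bot=1$ and $1\wedge\bot=0\vee\bot=\neg\bot=\bot$. We call these three gates, together with forks, wire eliminators and the constants $0,1$, the *standard gates*.

The multiplexer $\mathsf{mux}(e,x,y)=(e\wedge x)\vee(\neg e\wedge y)$ returns $x$ when $e=1$ and $y$ when $e=0$, even if the other argument is $\bot$.

**Definition 2.3.** A circuit is *guarded* if every directed cycle passes through a delay. It is *constructive* if it has no delays and, for every Boolean input, the least solution gives every wire a Boolean value. A circuit *computes $F$ in $T$ ticks* if, whenever a Boolean input $x$ is held constant, its output at the $T$-th tick is $F(x)$.

Constructive circuits are the well-behaved cyclic circuits studied by Mendler, Shiple and Berry [MSB12]. Every acyclic circuit is guarded.

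## 2.2 Layouts

**Definition 2.4** (Planar size)**.** The *planar size* of a circuit $C$ is
$$\|C\|=\operatorname{cr}(C)+\sum_{v}\deg(v)^2,$$
where $\operatorname{cr}(C)$ is the least number of wire crossings in a drawing of $C$ in the plane.

**Definition 2.5** (Layout)**.** A *$D$-dimensional layout* places the nodes at distinct points of a box in $\mathbb Z^D$. It routes the wires along edge-disjoint grid paths in the box that avoid other nodes. Its *volume*, or *area* if $D=2$, is the number of points in the box.

A circuit with a layout of area $A$ has planar size $O(A)$.

**Remark 2.6.** Planar size is also a measure of syntax. A term of a free traced monoidal category is drawn by juxtaposition, with traces looping over the top, so its only crossings are its symmetries $\sigma_{1,1}$. Over a finite signature, a term with $g$ occurrences of generators and symmetries and $n$ external wires therefore has planar size $O(g+n)$.

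**Notation 2.7** (Tiles)**.** A circuit with $O(m)$ standard gates and $O(m)$ external wires can be laid out in a square of side $O(m)$, by giving each wire its own tracks. The external wires may meet the sides in any prescribed order. We call such a square an *$m$-tile*.

# 3 Sharing with feedback

A circuit with feedback can consult its components in an order that it discovers as it runs, as long as it consults each only once. We choose a function that does this at two scales.

## 3.1 Walking through a table

Let $r\ge32$ be a power of two, and put
$$[r]=\{0,\dots,r-1\},\qquad b=2+3\log r,\qquad n=r^3b,\qquad N=r^3b^2 .$$

**Definition 3.1** (Table)**.** A *word* is a string of $b$ bits, read as a tuple $(\mathit{op},i,j,a)$ with $i,j,a\in[r]$ and *opcode* $\mathit{op}\in\{\mathsf{stay},\mathsf{jump},\mathsf{yes},\mathsf{no}\}$. A *table* stores a word in each *cell* $(i,j,a)\in[r]^3$, so it has $n$ bits. The $r$ cells with given $(i,j)$ form a *page*, and the $r^2$ cells with given $i$ form a *block*.

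**Definition 3.2** (Walk)**.** The *walk* through a table starts at $(0,0,0)$. Suppose it is at $(i,j,a)$ and finds the word $(\mathit{op},i',j',a')$ there.

- If $\mathit{op}=\mathsf{stay}$, it moves to $(i,j',a')$. The move is *legal* if that page has not been visited.
- If $\mathit{op}=\mathsf{jump}$, it moves to $(i',j',a')$. The move is *legal* if that block has not been visited.
- Otherwise it halts.

The function $F_r\colon\{0,1\}^n\to\{0,1\}$ is $1$ exactly when the walk reaches a $\mathsf{yes}$ word by legal moves.

## 3.2 Walkers

A *server* is a constructive circuit of standard gates that takes a query word and returns an answer word. It may also have some bits of the table as inputs.

**Definition 3.3** (Walker)**.** Take servers $s_0,\dots,s_{r-1}$, an opcode $\kappa$, and one of the fields $i,j$. A word *calls* $p$ if its opcode is $\kappa$ and the chosen field equals $p$. The *walker* has input word $z_0$ and output word $z_r$. For $u,p\in[r]$ its wires are given by
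$$
\begin{aligned}
e_{u,p}&=[\,z_u\text{ calls }p\,],\\
q_{u,p}&=\mathsf{mux}(e_{u,p},\,z_u,\,q_{u+1,p}), & q_{r,p}&=0^b,\\
y_p&=s_p(q_{0,p}),\\
z_{u,p+1}&=\mathsf{mux}(e_{u,p},\,y_p,\,z_{u,p}), & z_{u,0}&=z_u,\qquad z_{u+1}=z_{u,r}.
\end{aligned}
$$
Here $e_{u,p}$ is computed by an acyclic circuit with $O(b)$ gates.

Each server receives the first word that calls it, and its answer is offered to every step. This is where the cycles come from.

The *direct run* from $z_0$ repeatedly replaces a word $z$ that calls $p$ by $s_p(z)$, and stops at a word that calls no server. It is *simple* if it stops without calling any server twice.

**Lemma 3.4.** The walker is constructive. If the direct run is simple, the walker returns its last word. Otherwise it returns a word with opcode $\kappa$.

*Proof.* Consider the least solution on a Boolean input. It is reached by iteration from $\bot$, so no wire carries $\top$. Its restriction to a server solves the equations of that server, and so lies above the server's own least solution. Hence, if a server's query is Boolean, all its wires are Boolean and its answer is correct.

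We show by induction that each $z_u$ is Boolean. Suppose $z_0,\dots,z_u$ are, so that $e_{v,p}$ is Boolean for all $v\le u$. If $z_u$ calls no server then $z_{u+1}=z_u$. If it calls $p$, let $v\le u$ be least such that $z_v$ calls $p$. The multiplexers give $q_{0,p}=z_v$, and so
$$z_{u+1}=y_p=s_p(z_v).\tag{1}$$
This completes the induction. It follows in turn that all $e_{u,p}$, all $q_{u,p}$, all wires of the servers and all $z_{u,p}$ are Boolean, as are the internal wires of the multiplexers.

By (1), the walker follows the direct run until a server is called for the second time. A simple run makes at most $r$ calls, which proves the second claim. Otherwise, let $z_u$ make the first repeated call; then $u\le r$ and $z_0,\dots,z_u$ all have opcode $\kappa$. Each of these words calls a server that was first called by some $z_v$ with $v<u$, and whose answer is therefore $z_{v+1}$. So every later word is among $z_1,\dots,z_u$, and $z_r$ has opcode $\kappa$. □

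## 3.3 The cyclic circuit

**Theorem 3.5.** $F_r$ is computed by a constructive circuit of standard gates with a layout of area $O(N)$.

*Proof.* The server for page $(i,j)$ returns the word in cell $(i,j,a)$, where $a$ is the last field of the query. It is an acyclic chain of $r$ multiplexers on words.

The server for block $i$ sets the opcode of its query to $\mathsf{stay}$. It passes the result to a walker over the pages of the block, with $\kappa=\mathsf{stay}$ and field $j$. By Lemma 3.4 this is constructive. If the walk from the queried cell reaches a word other than $\mathsf{stay}$ by legal moves, that word is returned. Otherwise a $\mathsf{stay}$ word is returned.

The whole circuit is a walker over the blocks, with $\kappa=\mathsf{jump}$, field $i$ and $z_0=(\mathsf{jump},0,0,0)$. It outputs $1$ if $z_r$ has opcode $\mathsf{yes}$. By Lemma 3.4 again it is constructive. An illegal move produces $\mathsf{stay}$ or $\mathsf{jump}$ in $z_r$, so the circuit computes $F_r$.

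Lay out a walker as an $r\times r$ array of $b$-tiles, where tile $(u,p)$ computes $e_{u,p}$, $q_{u,p}$ and $z_{u,p+1}$. The words $z_u$ and $z_{u,p}$ travel along row $u$, and $O(b)$ extra tracks lead the result back to the start of the next row. The words $q_{u,p}$ and $y_p$ travel along column $p$, with server $p$ placed above it.

A page server is a column of $r$ such tiles, each containing the inputs for one cell. A block server therefore fits in a square of side $O(rb)$. Putting the $r$ blocks side by side above the outer array gives width $O(r^2b)$ and height $O(rb)$. □

# 4 Oblivious protocols

Without feedback, the order in which the parts of a circuit can influence one another is determined by the wiring. We now show that this makes $F_r$ expensive.

**Definition 4.1** (Oblivious protocol)**.** The input bits are partitioned among some players. An *oblivious protocol* of length $S$ has a sequence of speakers $p_1,\dots,p_S$ that does not depend on the input. At time $\tau$, player $p_\tau$ broadcasts one bit, determined by its own input bits and the earlier broadcasts. The last bit broadcast is the result.

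Throughout this section we consider an oblivious protocol on tables in which each player holds at most $B$ bits, and we assume
$$B=\frac{r^2}{8b},\qquad S\le\frac{r^3}{2^{13}\,b}.\tag{2}$$
We will show that it cannot compute $F_r$. An adversary will fix the walk one move at a time, always leaving the current cell just before anyone can speak about it.

## 4.1 Dense sets

The adversary maintains a nonempty product $\Omega=\prod_p\Omega_p$ of sets of inputs for the players. Some bit positions are declared *fixed*, and all members of $\Omega$ agree on them. The others are *free*. Put $\gamma=1/(16b)$.

**Definition 4.2.** The factor $\Omega_p$ is *dense* if, for every set $I$ of free positions held by $p$ and every $\alpha\in\{0,1\}^I$, at most a fraction $2^{-(1-\gamma)|I|}$ of its members agree with $\alpha$. The *potential* is
$$\Phi=(\text{number of free positions})-\log|\Omega| .$$

The potential is never negative, since a member of $\Omega$ is determined by its free positions.

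**Lemma 4.3** (Repair)**.** Any factor $\Omega_p$ can be made dense by shrinking it and fixing a set $I$ of positions held by $p$, in such a way that $\Phi$ falls by at least $\gamma|I|$.

*Proof.* If it is dense, take $I=\emptyset$. Otherwise choose $I$ maximal under inclusion such that some $\alpha\in\{0,1\}^I$ violates the bound. Keep the members that agree with $\alpha$, and fix $I$. The result is dense, because a violation on $J$ would give a violation on $I\cup J$ in the original set. The number of free positions falls by $|I|$, and $\log|\Omega|$ falls by less than $(1-\gamma)|I|$. □

A cell is *spoiled* if at least one of its bits is fixed, and *clean* otherwise.

**Lemma 4.4** (Steering)**.** Suppose all factors are dense, $c$ is a clean cell, and $G$ is a set of at least $2^b/8$ words. Then some word of $G$ is stored in $c$ in at least a fraction $2^{-b-4}$ of $\Omega$.

*Proof.* Multiply the density bounds for the players who hold bits of $c$. Each word occurs in at most a fraction $2^{1/16}2^{-b}$ of $\Omega$. The words outside $G$ thus account for at most $\frac78\,2^{1/16}<\frac{15}{16}$ of it. The remainder is shared among at most $2^b$ words. □

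## 4.2 The adversary

An *owner* of a cell is a player holding one of its bits. A cell is *touched* at time $\tau$ if $p_\tau$ is one of its owners. At most $B$ cells are touched at any time. At most $bB=r^2/8$ cells share an owner with any given cell.

Divide time into consecutive *periods* of $r^2/256$ broadcasts, the last possibly shorter. By (2) there are at most $1+r/64$ periods.

**Definition 4.5** (Load)**.** The *load* of a block in a period is the number of pairs $(\tau,c)$ such that $\tau$ is in the period, $c$ is in the block, and $c$ is touched at $\tau$. The block is *light* in that period if its load is at most $r^3/256$.

The loads in one period sum to at most $Br^2/256$. So at most $B/r\le r/16$ blocks fail to be light in it.

The adversary also maintains a *current cell*, and preserves three invariants.

- **(I1)** Every factor is dense, and the bits broadcast so far are the same for all members of $\Omega$.
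- **(I2)** For all members of $\Omega$, the walk begins with the same sequence of legal moves, which ends at the current cell.
- **(I3)** The current cell is clean.

Initially $\Omega$ contains all tables, all positions are free, and the current cell is $(0,0,0)$. For $\tau=1,\dots,S$ the adversary takes the following two steps.

**Step 1: move.** This step is taken only if the current cell $c$ is touched at $\tau$. The kind of move is chosen as follows.

- *Stay*, if the current block was entered by a jump made during the present period and at most $r^2/8$ of its cells are spoiled. Let $\theta\le S+1$ be the largest time such that at most $r^2/8$ cells of the block are touched during $[\tau,\theta)$. A cell of the block is *eligible* if it is clean, shares no owner with $c$, lies in an unvisited page, and is not touched during $[\tau,\theta)$.
- *Jump*, otherwise. A cell is *eligible* if it is clean, shares no owner with $c$, and lies in an unvisited block that is light in the present period.

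Let $G$ be the set of words that make a move of the chosen kind to an eligible cell. We show below that $|G|\ge 2^b/8$. Take the word given by Lemma 4.4, restrict $\Omega$ to the tables storing it in $c$, and fix the $b$ bits of $c$. Then repair the factors of the owners of $c$. The destination becomes the current cell.

**Step 2: broadcast.** By (I1), the next bit depends only on the input of $p_\tau$. Restrict that player's factor to the inputs giving the more common bit, and repair it.

**Lemma 4.6.** As long as the moves can be made, the invariants hold and fewer than $r^3/100$ cells are spoiled.

*Proof.* Each restriction keeps $\Omega$ a product, and every altered factor is repaired, which gives (I1). Eligibility makes each move legal, which gives (I2).

For (I3), Step 1 fixes only bits held by owners of $c$, and none of them owns the destination. In particular $p_\tau$ does not own the destination. So, whether or not a move was made, $p_\tau$ does not own the current cell in Step 2.

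Before repairs, Step 1 raises $\Phi$ by at most $(b+4)-b=4$, and Step 2 raises it by at most $1$. As $\Phi$ starts at $0$ and is never negative, the repairs fix at most $5S/\gamma=80bS$ positions in total. The moves themselves spoil at most $S$ cells. Hence at most $81bS<r^3/100$ cells are spoiled. □

## 4.3 The adversary never gets stuck

**Lemma 4.7.** At a stay, at least $r^2/2$ cells are eligible.

*Proof.* Let $\tau_1<\dots<\tau_k$ be the times of the earlier stays in the current block, with thresholds $\theta_1,\dots,\theta_k$. Let $\tau_{k+1}$ be the present time. All the $\tau_h$ lie in the period in which the block was entered, and the block is light in that period.

The cell chosen at $\tau_h$ is not touched during $[\tau_h,\theta_h)$, but is touched at $\tau_{h+1}$. So $\theta_h\le\tau_{h+1}\le S$. By maximality of $\theta_h$, more than $r^2/8$ cells of the block are touched during $[\tau_h,\theta_h]$. At most $B\le r^2/16$ are touched at $\theta_h$ itself, so the interval $[\tau_h,\theta_h)$ contributes more than $r^2/16$ to the load.

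These intervals are disjoint and lie in the period. Therefore $kr^2/16\le r^3/256$, and at most $k+1\le r/16+1\le r/8$ pages of the block have been visited. Each of the four conditions for eligibility now excludes at most $r^2/8$ cells. □

**Lemma 4.8.** At a jump, at least $r^3/2$ cells are eligible.

*Proof.* The first move of any period is a jump. Any other jump leaves a block with more than $r^2/8$ spoiled cells. Spoiled cells remain spoiled and no block is left twice, so by Lemma 4.6 there are at most $8r/100$ jumps of the second sort. Counting the starting block, at most
$$1+\Big(1+\frac r{64}\Big)+\frac{8r}{100}\le\frac r4$$
blocks have been visited. The number of ineligible cells is thus at most
$$\frac{r^3}4+\frac{r^3}{16}+\frac{r^3}{100}+\frac{r^2}8\le\frac{r^3}2 .$$
The four terms count cells in visited blocks, cells in blocks that are not light, spoiled cells, and cells sharing an owner with $c$. □

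**Theorem 4.9.** If each player holds at most $r^2/(8b)$ bits, then every oblivious protocol for $F_r$ has length greater than $r^3/(2^{13}b)$.

*Proof.* Assume (2) and run the adversary. A $\mathsf{stay}$ word ignores its block field, so each eligible cell of a stay is named by $r$ words. By Lemmas 4.7 and 4.8, every move has $|G|\ge r^3/2=2^b/8$. The adversary therefore reaches the end of the protocol.

By (I1) the result is now the same on all of $\Omega$. By (I3) and Lemma 4.4, one member of $\Omega$ stores a $\mathsf{yes}$ word in the current cell, and another stores a $\mathsf{no}$ word. By (I2), $F_r$ differs on these two tables. □

# 5 Lower bounds for guarded circuits

To use Theorem 4.9, we must divide a circuit into parts that each contain few inputs. Given a partition of the nodes, call a wire *cut* if its ends lie in different parts.

## 5.1 From circuits to protocols

**Lemma 5.1.** Suppose a guarded circuit computes $F$ in $T$ ticks, and a partition of its nodes cuts $W$ wires. Then $F$ has an oblivious protocol of length $TW\lceil\log|\mathbf V|\rceil+1$, whose players are the parts.

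*Proof.* Each player holds the input bits whose nodes it contains. Deleting the wires that enter delays leaves an acyclic graph; fix a topological order on it. In each tick, the value of every cut wire is broadcast by the part containing its source, in the order of the sources.

The value of such a wire depends on that part's inputs, the contents of its delays, and cut wires whose sources come earlier. The contents of its delays are known from the previous tick. So the speaker can compute the value. After $T$ ticks, the part containing the output broadcasts it. □

**Corollary 5.2.** If a guarded circuit computes $F_r$ in $T$ ticks, then any partition with at most $B=r^2/(8b)$ inputs in each part cuts $\Omega(r^3/(Tb))$ wires.

## 5.2 Cutting up the plane

We use the planar separator theorem of Lipton and Tarjan [LT79]. It states that the vertices of an $m$-vertex planar graph with nonnegative vertex weights can be divided into a set $Z$ and two sides, such that $|Z|\le\sqrt{8m}$, no edge joins the two sides, and each side has at most two thirds of the weight.

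The following consequence is a case of a theorem of Gazit and Miller [GM90]. We include the standard proof.

**Lemma 5.3.** Let $H$ be a planar multigraph with integers $\delta_v\ge\max(1,\deg v)$ attached to its vertices. Suppose $w\ge2$ vertices are marked, each with $\delta_v=1$. Then the vertices can be split into two sets, each with at most $2w/3$ marked vertices, joined by at most $(8\sum_v\delta_v^2)^{1/2}$ edges.

*Proof.* Replace each $v$ by a $\delta_v\times\delta_v$ grid, attaching its edges to the tops of distinct columns in their cyclic order. The result is planar. Give the marked vertices weight $1$ and all others weight $0$, and take a separator $Z$.

If some row of the grid of $v$ avoids $Z$, then this row and all the columns avoiding $Z$ form a connected set. Put $v$ on the side containing that set. Otherwise call $v$ *blocked*. The blocked vertices may go on either side, and since $2\lfloor2w/3\rfloor\ge w$ we can place them so that each side has at most $2w/3$ marks.

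An edge between the sides either ends at a blocked vertex or is attached to a column that meets $Z$. In both cases, the number of such edges at $v$ is at most the number of vertices of $Z$ in its grid. So there are at most $|Z|$ of them. □

**Lemma 5.4.** Let $C$ have $n$ inputs and let $1\le B\le n$. Put $P=n/B$. The nodes of $C$ can be partitioned into at most $3P$ parts, each with at most $B$ inputs, cutting $O(\sqrt{\|C\|\,P})$ wires.

*Proof.* Take an optimal drawing and turn each crossing into a vertex. Let $\delta_v$ be the degree in the resulting planar graph, so that $Q=\sum_v\delta_v^2\le16\|C\|$. Mark the inputs. Apply Lemma 5.3 repeatedly to any piece with more than $B$ marks. Each final piece has more than $B/3$ marks, so there are at most $3P$ of them.

For $h\ge0$, consider the pieces that were split while having more than $(3/2)^hB$ and at most $(3/2)^{h+1}B$ marks. They are disjoint, because a split reduces the marks by a factor of at least $3/2$. There are at most $(2/3)^hP$ of them. By the Cauchy–Schwarz inequality, splitting them removes at most $\sqrt{8Q(2/3)^hP}$ edges. Summing over $h$ gives $O(\sqrt{QP})$, and every cut wire contains a removed edge. □

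**Theorem 5.5.** Every guarded circuit $C$ that computes $F_r$ in $T$ ticks satisfies
$$\|C\|\,T^2=\Omega(r^5/b^4).$$

*Proof.* With $B=r^2/(8b)$ we have $P=8rb^2$. Corollary 5.2 and Lemma 5.4 give $\sqrt{\|C\|\,rb^2}=\Omega(r^3/(Tb))$. □

## 5.3 Layouts in higher dimensions

The plane matters only through Lemma 5.4, which has a simple counterpart in any dimension.

**Lemma 5.6.** Fix $D\ge2$. Let a circuit with $n$ inputs have a $D$-dimensional layout of volume $U$. Let $1\le B\le n$ and $P=n/B$. Its nodes can be partitioned into parts with at most $B$ inputs each, cutting $O(U^{1-1/D}P^{1/D})$ wires.

*Proof.* Put $\sigma=\lceil(U/P)^{1/D}\rceil$. As $U\ge n\ge P$, we have $\sigma\le2(U/P)^{1/D}$. Slice the box into smaller boxes with sides at most $\sigma$. This cuts at most $DU/\sigma$ grid edges.

Order the points of each small box lexicographically, and start a new part after every $\lfloor B\rfloor$ inputs. At most $2P$ such thresholds are used in total. Each axis-parallel line in a small box crosses a given threshold at most once, so a threshold cuts at most $D\sigma^{D-1}$ edges.

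The wires are edge-disjoint, so at most $DU/\sigma+2DP\sigma^{D-1}$ of them are cut. □

**Theorem 5.7.** For fixed $D\ge2$, every $D$-dimensional layout of a guarded circuit that computes $F_r$ in one tick has volume
$$\Omega\big(r^{3+2/(D-1)}\,/\,b^{(D+2)/(D-1)}\big).$$

*Proof.* Corollary 5.2 and Lemma 5.6 give $U^{1-1/D}(rb^2)^{1/D}=\Omega(r^3/b)$. Raise this to the power $D/(D-1)$. □

*Proof of Theorem 1.1.* Take $F=F_r$ and $N=r^3b^2$. Part 1 is Theorem 3.5. For parts 2 and 3, substitute $r=(N/b^2)^{1/3}$ in Theorems 5.5 and 5.7. The resulting power of $b$ in the denominator is at most $22/3<8$, and $b\le\log N$. □

We can now answer the question about the instant feedback rule.

**Corollary 5.8.** In the syntax of [Kay24], over any finite signature containing the Belnap gates, there are circuits of planar size $O(N)$ such that every denotationally equivalent term in Mealy form contains $\Omega(N^{5/3}/\log^8N)$ generators and symmetries.

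*Proof.* Use the circuit of Theorem 3.5, with its constants supplied by constant registers. An equivalent Mealy form is guarded and computes $F_r$ in one tick. Apply Theorem 1.1 and Remark 2.6. □

# 6 Eliminating feedback

We finish by comparing the lower bound with what can be built.

## 6.1 Sweeps

Suppose $K$ *stations* in a line each store $O(m)$ bits. In a *sweep*, a message of $O(m)$ bits travels from one end of the line to the other. Each station updates its own bits and the message, using $O(m)$ standard gates. A sequence of $L$ sweeps in alternating directions is an $L\times K$ array of $m$-tiles, and so is an acyclic circuit of area $O(KLm^2)$.

**Proposition 6.1.** $F_r$ has an acyclic circuit of standard gates of area $O(r^5b^2)$.

*Proof.* Use one station for the word in each cell, and one for a flag on each page and block recording whether it has been visited. The message holds the current cell, a word, and whether the walk has halted or moved illegally. One sweep fetches the current word, and a second tests and sets the flags of the destination. A legal walk visits at most $r^2$ cells, so we may take $K=O(r^3)$, $L=O(r^2)$ and $m=b$. □

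Together with Theorem 5.5, this determines the acyclic area of $F_r$ up to a factor $O(\log^6N)$.

**Proposition 6.2.** The function computed by a constructive circuit with $K\ge2$ nodes of bounded degree has an acyclic circuit of standard gates of area $O(K^2\log^2K)$.

*Proof.* Give each node a station that stores, in binary, a value for each incident wire, initially $\bot$. The station of an input also stores its bit.

In one sweep, find the first node with an outgoing wire whose stored value differs from the value the node now computes for it. Update that value, and put it in the message together with the name of the wire. In the next sweep, the target of the wire copies the value.

By monotonicity, stored values only increase and never exceed the least solution. There are $O(K)$ wires and $\mathbf V$ is finite, so after $O(K)$ pairs of sweeps no update is possible. The stored values then form the least solution. Here $m=O(\log K)$. □

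## 6.2 The exponent 5/3

Our method converts a lower bound $S$ for protocols with about $P$ players into a lower bound of order $S^2/P$ on planar size. No other function can do better than $F_r$ by this route, apart from logarithmic factors.

**Proposition 6.3.** Let $C$ be a constructive circuit with $n$ inputs and planar size $M$. Let $1\le B\le n$ and $P=n/B$. The inputs can be shared among at most $3P$ players, with at most $B$ each, so that the function of $C$ has an oblivious protocol of length
$$S=O\big(\min\{M,\ P\sqrt{MP}\,\log M\}\big).$$
In particular $S^2/P=O(M^{5/3}\log M)$.

*Proof.* Take the partition of Lemma 5.4. For the first bound, the players broadcast all their inputs.

For the second, each player maintains the least solution of its own part, given the values announced so far for its incoming cut wires. These are initially $\bot$. In each round every player uses $O(\log M)$ bits, either to announce one outgoing cut wire whose value differs from its last announced value, or to pass.

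Announced values only increase and never exceed the least solution of $C$. So after $O(\sqrt{MP})$ rounds everyone passes. The players' values then form a solution, which must be the least one.

Finally, $S^2/P=O(\min\{M^2/P,\ MP^2\log^2M\})$. The minimum of two quantities $x,y$ is at most $x^{2/3}y^{1/3}$, which gives the last claim. □

When $P$ is constant, the same proposition gives $S^2/P=O(M\log^2M)$. This is why cutting the layout once could not have given a polynomial separation.

# 7 Conclusion

## 7.1 Summary of contributions

Feedback without delay can reduce the area of a circuit from roughly $N^{5/3}$ to $N$. The cyclic circuit is constructive and uses only ordinary gates. The lower bound allows arbitrary gates and asks only for the same Boolean function. No replacement for the instant feedback rule can therefore avoid polynomial growth, and neither extra dimensions nor a few extra clock cycles remove it.

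## 7.2 Future work

Three questions remain open here. First, the worst-case exponent for removing feedback from a planar layout lies between $5/3$ and $2$, and Proposition 6.3 shows that raising the lower end needs a different method. Second, we have assumed that each input bit enters at one place, and do not know what happens when inputs may be supplied at many places for free. Third, we prove nothing about the number of gates when wiring is free, where a polynomial gap would imply a superlinear circuit lower bound for an explicit function.
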